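\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\setlist{noitemsep,topsep=3pt}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Holant}{\operatorname{Holant}}
\newcommand{\Hol}[1]{\Holant({\neq_2}\mid #1)}
\newcommand{\CSP}{\#\mathrm{CSP}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\mate}{\mathsf{m}}
\newcommand{\sym}{\mathsf{s}}
\newcommand{\sm}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}

\title{\bf A Short Proof of the Dichotomy for the Eight-Vertex Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

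\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cai and Fu that classifies every
complex-weighted eight-vertex model as polynomial-time computable or
\#P-hard. The same argument proves the six-vertex dichotomy, which their
proof assumes. We follow only the four products of complementary weights,
and show that every nontrivial model simulates either a disequality or a
parity function of arity four. The only hardness results we quote are the
dichotomies for Boolean \#CSP and \#CSP$^2$.
\end{abstract}

\section{Introduction}

The eight-vertex model belongs to two subjects. In statistical physics it is
a classical lattice model~\cite{Baxter}. Its states are the orientations of a
4-regular graph in which all in-degrees are even. A vertex can then look in
eight ways, each of which has a weight, and the partition function adds up,
over all states, the product of the vertex weights. Forbidding sources and
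sinks leaves the six-vertex model. In complexity theory, the model is a base
case in the classification of Holant problems whose constraint functions
need not be symmetric.

Cai, Lu and Xia classified complex-weighted Boolean \#CSP~\cite{CLX14} and
its variant \#CSP$^2$~\cite{CLX18}. Cai, Fu and Xia classified the six-vertex
model~\cite{CFX}, and Cai and Fu the eight-vertex model~\cite{CF}. The proof
in~\cite{CF} builds on these earlier dichotomies and on the hardness theorem
of Cai, Guo and Williams for redundant signatures~\cite{CGW}. It examines the
patterns of zero weights one by one, treats two special families without
zeros, and handles the rest by generating binary signatures with M\"obius
transformations. The planar classification of Fan, Cai, Shao and
Tang~\cite{FCST} is also divided according to the zero weights. Several recent
preprints go further on general graphs: to one arbitrary signature of arity
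four~\cite{HF}, to signature sets containing the binary
disequality~\cite{LM}, to all Boolean signature sets~\cite{LMW}, and, with a
criterion of a different kind, to all finite domains~\cite{Zhou}. Their
proofs are long, and we use none of them.

In this paper we reprove the theorem of Cai and Fu in full. Reversing the four
arrows at a vertex groups the eight weights into four pairs, and we attend
only to the \emph{product} of each pair. The reason is that when a vertex is
joined to its mirror image, the resulting gadget has eigenvalues
\[
(\sqrt A\pm\sqrt B)^2,\qquad(\sqrt C\pm\sqrt D)^2,
\]
where $A,B,C,D$ are the products. The usual obstacle to interpolation is that
all eigenvalues may have the same modulus. Here this would make $\sqrt A$ and
$\sqrt B$ perpendicular in the complex plane. Any two of the products can be
placed together, and a plane has no three nonzero perpendicular vectors, so
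the obstacle disappears when the products are distinct. When two products are
equal, an eigenvalue is zero and we can interpolate a projection. In either
case we arrive at one of two signatures that can play the role of a variable
in a \#CSP instance. We need no M\"obius transformations, no theorem on
redundant signatures, and no separate six-vertex dichotomy.

Most of the tools are known. Interpolation that respects the multiplicative
relations among eigenvalues is used in~\cite{CFX}, and a very general form is
in~\cite[Section~2.2]{Zhou}. Joining a signature to its mirror image is the
mating gadget of Cai, Fu and Shao~\cite{CFS}, from whom we also take the idea
of simulating \#CSP by disequalities and a complemented copy of each
constraint. Cai and Fu~\cite{CF} mate twice in the case $A=B=C=D$. Our
Lemmas~\ref{lem:normal} and~\ref{lem:parity}, and the use of \#CSP$^2$ when
two pairs vanish, also follow their paper; we prove all of these here. What is
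new is the reduction of the whole problem to the four products, carried out in
Sections~\ref{sec:flat}--\ref{sec:repeat}.

\section{Preliminaries}

We write $\ii=\sqrt{-1}$ and $\alpha=e^{\pi\ii/4}$, and take $0^0=1$. As is
standard for questions of Turing complexity, and as in the theorems we quote,
weights are algebraic complex numbers. All computations take place in a fixed
finite extension of the field generated by the weights. Reductions, written
$\le_T$, are polynomial-time Turing reductions.

\subsection{Background}

A \emph{signature} of arity $n$ is a function $\{0,1\}^n\to\mathbb C$. If it
depends only on the Hamming weight, we list its values by weight, as in
$({\neq_2})=[0,1,0]$ and $({=_4})=[1,0,0,0,1]$. We write $({\neq_{2k}})$ for the
indicator function of $\{0^k1^k,1^k0^k\}$.

Let $e$ be a symmetric binary signature and $\cF$ a finite set of signatures.
An instance of $\Holant(e\mid\cF)$ is a graph, possibly with loops and parallel
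edges, in which each vertex applies a signature from $\cF$ to its half-edges
in a given order, and each edge applies $e$ to its two halves. Its value is
the sum, over all assignments of bits to half-edges, of the product of these
factors. For $T\in\mathrm{GL}_2(\mathbb C)$, the \emph{holographic
transformation} that replaces $e$ by $eT^{\otimes2}$, and each $n$-ary
$h\in\cF$ by $(T^{-1})^{\otimes n}h$, preserves this value~\cite{Valiant}.
Nonzero scalar factors in signatures do not affect the complexity.

An instance of $\CSP(\cF)$ is a product of signatures from $\cF$ applied to
Boolean variables, to be summed over all assignments. In $\CSP^2(\cF)$ the
number of occurrences of each variable must be even.

The eight-vertex model is $\Hol f$, where $f$ has arity four and vanishes on
inputs of odd weight. We call such a signature \emph{even}. With rows indexed
by $x_1x_2$ and columns by $x_3x_4$, its matrix is
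\begin{equation}\label{eq:M}
M(f)=\begin{bmatrix}a&0&0&b\\0&c&d&0\\0&w&z&0\\y&0&0&x\end{bmatrix}.
\end{equation}
The values at complementary inputs form the \emph{outer pair} $(a,x)$ and the
\emph{inner pairs} $(b,y)$, $(c,z)$, $(d,w)$. The \emph{products} of $f$ are
\[
A=ax,\qquad B=by,\qquad C=cz,\qquad D=dw.
\]
Exchanging $x_2$ and $x_3$ exchanges $(b,y)$ with $(c,z)$, and exchanging $x_3$
and $x_4$ exchanges $(c,z)$ with $(d,w)$. So the inner pairs can be put in any
order by permuting the variables.

\subsection{Gadget Construction}

Let $N=\sm{0&1\\1&0}^{\otimes2}$. The \emph{transfer matrix} of an even
signature $f$ is
\[
W(f)=M(f)N=\begin{bmatrix}b&a\\x&y\end{bmatrix}\oplus
\begin{bmatrix}d&c\\z&w\end{bmatrix}.
\]
The \emph{outer block} is indexed by $00,11$ and the \emph{inner block} by
$01,10$. Each block has one pair on its diagonal and one on its antidiagonal,
and \emph{any two of the four pairs can be brought into the same block} by
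permuting the variables. Joining $x_3,x_4$ of $f$ to $x_1,x_2$ of $g$ by two
edges gives their \emph{composition}, the even signature with transfer matrix
$W(f)W(g)$.

The \emph{mate} $\mate f$ is the composition of $f$ with its mirror image
$f(x_3,x_4,x_1,x_2)$. Thus $M(\mate f)=M(f)NM(f)^{\sf T}$, and
\begin{equation}\label{eq:mate}
W(\mate f)=\begin{bmatrix}A+B&2ab\\2xy&A+B\end{bmatrix}\oplus
\begin{bmatrix}C+D&2cd\\2zw&C+D\end{bmatrix}.
\end{equation}
The products of $\mate f$ are $4AB$, $(A+B)^2$, $4CD$, $(C+D)^2$. For any choice
of square roots, its two blocks have the eigenvalues
\begin{equation}\label{eq:eig}
(\sqrt A\pm\sqrt B)^2\qquad\text{and}\qquad(\sqrt C\pm\sqrt D)^2 .
\end{equation}
Exchange $x_2$ and $x_3$ in $\mate f$, and call the mate of the result
$\sym f$. By a second use of~\eqref{eq:mate}, the outer pair of $\sym f$ is
$(8abcd,\,8xyzw)$, and each inner pair consists of two equal entries, namely
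\begin{equation}\label{eq:sym}
4(AB+CD),\qquad 2(A+B)(C+D),\qquad (A+B)^2+(C+D)^2 .
\end{equation}

\subsection{Tractable Signature Sets}

\begin{definition}
The class $\sP$ consists of the products of unary functions, binary equalities
and binary disequalities. The class $\sA$ consists of the functions
$\kappa\,\chi\,\ii^{Q}$, where $\kappa$ is a constant, $\chi$ is the indicator of
an affine subspace of $\mathbb Z_2^n$, and $Q$ is an integer polynomial of
degree at most two whose quadratic terms have even coefficients. The class
$\alpha\sA$ consists of the functions $\alpha^{x_1+\dots+x_n}h$ with $h\in\sA$.
Finally, $h\in\sL$ if $\alpha^{s_1x_1+\dots+s_nx_n}h\in\sA$ for every $s$ in the
support of $h$.
\end{definition}

We use three immediate consequences of the definition.
\begin{enumerate}[label=(F\arabic*)]
\item A nonzero function in $\sP\cup\sA$ has affine support. In particular,
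the size of its support is a power of two.
\item The support of a function in $\sP$ is cut out by conditions on at most
two variables each. So it is not the set of all even-weight strings of length
four.
\item If $h\in\sA$, then the ratio of any two nonzero values of $h$ is a power
of $\ii$. Also $h(p)h(q)=\pm h(r)h(s)$ whenever $p,q,r,s$ lie in the support
and sum to zero in $\mathbb Z_2^n$, because $Q$ has degree at most one modulo
$2$.
\end{enumerate}

\begin{theorem}[\cite{CLX14}]\label{thm:csp}
$\CSP(\cF)$ is \#P-hard unless $\cF\subseteq\sP$ or $\cF\subseteq\sA$.
\end{theorem}

\begin{theorem}[\cite{CLX18}]\label{thm:csp2}
$\CSP^2(\cF)$ is computable in polynomial time if $\cF$ is contained in one of
$\sP$, $\sA$, $\alpha\sA$, $\sL$. Otherwise it is \#P-hard.
\end{theorem}

In~\cite{CLX18} the second theorem is stated with $[1,0]$ and $[0,1]$ freely
available. The form above, which is also the one used in~\cite{CF}, follows
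from the reductions
$\CSP^2(\cF,[1,0]^{\otimes2},[0,1]^{\otimes2})\le_T\CSP^2(\cF)$ of~\cite{HL} and
$\Holant({=_2}\mid\cF,g)\le_T\Holant({=_2}\mid\cF,g^{\otimes2})$ of~\cite{LW}.

\begin{definition}
An even signature $f$ is \emph{$\mathscr C$-transformable} if both
$({\neq_2})T^{\otimes2}$ and $(T^{-1})^{\otimes4}f$ lie in $\mathscr C$ for some
$T\in\mathrm{GL}_2(\mathbb C)$.
\end{definition}

Since $({\neq_2})\in\sP\cap\sA$, an even signature in $\sP$ or $\sA$ is
transformable to that class.

\begin{lemma}\label{lem:normal}
If $ax=0$, then replacing $(a,x)$ by $(0,0)$ does not change the value of any
instance of $\Hol f$. If $ax\ne0$, then a holographic transformation fixing
$({\neq_2})$ and the inner pairs takes $(a,x)$ to any prescribed pair with the
same product.
\end{lemma}
\begin{proof}
In a nonzero term exactly half of the half-edges carry $1$, so equally many
vertices see $0000$ and $1111$. This gives the first claim. For the second,
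$T=\operatorname{diag}(t,t^{-1})$ takes $(a,x)$ to $(t^{-4}a,t^4x)$ and changes
nothing else.
\end{proof}

Call $f$ \emph{normalized} if $a=x=0$ or $a=x=1$. By Lemma~\ref{lem:normal} and
scaling, every model can be normalized without changing its complexity and,
when $ax\neq0$, without changing its transformability.

\subsection{Interpolation}

For $\lambda\in\mathbb C^4$ and $k\in\mathbb Z_{\ge0}^4$, put
$\lambda^k=\prod_j\lambda_j^{k_j}$ and $|k|=\sum_jk_j$. A vector $\mu$ of four
algebraic numbers is \emph{admissible} for $\lambda$ if $\lambda_j=0$ implies
$\mu_j=0$, and
\[
|k|=|l|\ \text{ and }\ \lambda^k=\lambda^l\quad\Longrightarrow\quad\mu^k=\mu^l .
\]
Let $h$ be even. Let $\lambda_1,\lambda_2$ and $\lambda_3,\lambda_4$ be the
eigenvalues of the outer and inner blocks of $W(h)$, and let $\mu$ be
admissible. Choose a Jordan basis for each block, and let $h_\mu$ be the even
signature whose transfer matrix in this basis is $\operatorname{diag}(\mu)$.
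Since $\lambda_i=\lambda_j$ implies $\mu_i=\mu_j$, the matrix $W(h_\mu)$ is a
polynomial in $W(h)$.

\begin{lemma}\label{lem:interp}
If $h\in\cF$, then $\Hol{\cF,h_\mu}\le_T\Hol{\cF}$.
\end{lemma}
\begin{proof}
Let $\Pi_1,\dots,\Pi_4$ be the coordinate projections of the Jordan basis.
Jordan blocks have size at most two, so there are fixed matrices $R_j$ with
$W(h)^n=\sum_j\lambda_j^n(\Pi_j+nR_j)$ for all $n\ge2$.

Take an instance with $m$ copies of $h_\mu$, and let $Z(S)$ be its value when
all these copies are given the transfer matrix $S$. This is a homogeneous
polynomial of degree $m$ in the entries of $S$. Hence
\[
Z\Big(\sum_jt_j(\Pi_j+nR_j)\Big)=\sum_{|k|=m}z_k(n)\,t^k
\]
for some polynomials $z_k$ of degree at most $m$. We want
$\sum_kz_k(0)\mu^k$. Replacing each copy of $h_\mu$ by a composition of $n\ge2$
copies of $h$, we get from the oracle
\[
Z(W(h)^n)=\sum_\theta p_\theta(n)\,\theta^n,\qquad
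p_\theta=\sum_{k:\,\lambda^k=\theta}z_k,
\]
where $\theta$ runs over the distinct nonzero values of $\lambda^k$ with
$|k|=m$. The $p_\theta$ have $L=O(m^4)$ coefficients in all. The queries
$n=2,\dots,L+1$ give a confluent Vandermonde system for them, which is
nonsingular and has entries of polynomial bit size. So we can compute every
$p_\theta(0)$. This suffices, because $\mu^k$ depends only on $\lambda^k$ and
vanishes when $\lambda^k$ does.
\end{proof}

Suppose that $h$ is a mate. By~\eqref{eq:mate} each block of $W(h)$ has equal
diagonal entries, and therefore so has any polynomial in that block. From the
trace and determinant of each block we find that the products of $h_\mu$ are
\begin{equation}\label{eq:prod}
\tfrac14(\mu_1\pm\mu_2)^2\qquad\text{and}\qquad\tfrac14(\mu_3\pm\mu_4)^2 .
\end{equation}

\begin{definition}
A signature is \emph{derived} from $f$ if it is obtained from $f$ by finitely
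many permutations of variables, nonzero scalings, compositions and steps
$h\mapsto h_\mu$.
\end{definition}

By Lemma~\ref{lem:interp}, $\Hol{\cF}\le_T\Hol f$ for every finite set $\cF$ of
signatures derived from $f$. Note also that if $f$ has outer pair $(0,0)$, then
so has every derived signature: the condition says that the outer block is
diagonal, and all four operations preserve it.

\section{Main Theorem and Proof Outline}

\begin{theorem}[Cai and Fu~\cite{CF}]\label{thm:main}
Let $f$ have the matrix~\eqref{eq:M}, and let $f'$ be $f$ with $(a,x)$ replaced
by $(0,0)$. If $ax=0$, then $\Hol f$ is equivalent to the six-vertex model
$\Hol{f'}$, and is \#P-hard unless
\begin{itemize}
\item $f'\in\sP$, or $f'\in\sA$, or
\item each of the pairs $(b,y)$, $(c,z)$, $(d,w)$ contains a zero.
\end{itemize}
If $ax\neq0$, then $\Hol f$ is \#P-hard unless
\begin{itemize}
\item $f$ is $\sP$-transformable, $\sA$-transformable or $\sL$-transformable.
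\end{itemize}
Each of the exceptional cases is computable in polynomial time.
\end{theorem}

Call an even signature \emph{flat} if its products are $p,p,0,0$ in some order,
for some $p\in\mathbb C$. If $p=0$ we are in a listed exception. For all other
signatures there are three cases, and each leads to a later one or to the end
of the proof.
\begin{description}
\item[Case I:] The signature is flat with $p\ne0$. After normalization, it lies
in $\sP$ or we derive a signature that is not flat (Lemma~\ref{lem:flat}).
\item[Case II:] The four products are distinct. We derive a signature in
Case~III (Lemma~\ref{lem:distinct}).
\item[Case III:] The signature is not flat and two of its products are equal.
We derive $({\neq_4})$ or a weighted parity function $[t,0,1,0,t^{-1}]$
(Lemma~\ref{lem:repeat}).
\end{description}
With either of these two signatures, Theorems~\ref{thm:csp} and~\ref{thm:csp2}
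decide the complexity of the original $f$ (Section~\ref{sec:end}).

\section{Flat Signatures}\label{sec:flat}

\begin{lemma}\label{lem:flat}
Let $f$ be normalized and flat with $p\neq0$. Then $f\in\sP$, or some signature
derived from $f$ is not flat.
\end{lemma}
\begin{proof}
Suppose that both pairs with product zero are $(0,0)$. Bring the other two
pairs into one block. That block has rank one and the other is zero, so
$f=g_1(x_1,x_2)g_2(x_3,x_4)$ with each $g_j$ supported on two complementary
inputs. Hence $f\in\sP$.

Otherwise some inner pair has exactly one nonzero entry $\tau$. We can permute
the variables so that
\begin{itemize}
\item one block has this pair on its diagonal and a pair with product $p$ on its
antidiagonal;
\item the other block has the second pair with product $p$ on its diagonal, and
so is triangular.
\end{itemize}
Indeed, $(a,x)$ is always the antidiagonal of the outer block. Let the outer
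block play the first role if $a=1$, and the second if $a=0$. The three inner
pairs can then be placed as required.

Now compose this signature with itself. The square of the first block has
diagonal entries $p$ and $p+\tau^2$, and antidiagonal product $p\tau^2$. The
square of the second is triangular with diagonal product $p^2$. So the four
products are
\[
p\tau^2,\qquad p^2,\qquad p(p+\tau^2),\qquad 0 .
\]
The first two are nonzero. Flatness would therefore require both $\tau^2=p$ and
$\tau^2=-p$.
\end{proof}

\section{Four Distinct Products}\label{sec:distinct}

\begin{lemma}\label{lem:distinct}
If the four products of $h$ are distinct, then some signature derived from $h$
is not flat and has two equal products.
\end{lemma}
\begin{proof}
Choose a square root of each product. At least three of the roots are nonzero,
and three nonzero vectors in $\mathbb C=\mathbb R^2$ cannot be pairwise
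perpendicular. So two of the roots, $r$ and $s$, satisfy $|r+s|\ne|r-s|$. Bring
their pairs into one block. By~\eqref{eq:eig}, the eigenvalues
$\lambda_1,\dots,\lambda_4$ of $W(\mate h)$ are nonzero and do not all have the
same modulus.

Consider the linear equations $(k-l)\cdot e=0$ in $e\in\mathbb R^4$, one for each
$k,l$ with $|k|=|l|$ and $\lambda^k=\lambda^l$. They have the nonconstant
solution $(\log|\lambda_j|)_j$. As their coefficients are integers, they have a
nonconstant integer solution $e$. As $(1,1,1,1)$ is also a solution, we may
assume $\min_je_j=0$. Then $\mu=(t^{e_1},\dots,t^{e_4})$ is admissible for every
algebraic $t$, and the products of $(\mate h)_\mu$ are given
by~\eqref{eq:prod}.

If two or three of the $e_j$ are zero, take $t=0$. Then $\mu$ is a 0-1 vector
with two or three ones. Up to order, the products are $(1,0,0,0)$,
$(\frac14,\frac14,\frac14,\frac14)$ or $(1,0,\frac14,\frac14)$, as required.

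If exactly one is zero, we may assume by the symmetry of~\eqref{eq:prod} that it
is $e_1$. Take $t\in(0,1)$ with $t^{e_2}+t^{e_3}+t^{e_4}=1$. Then
$\mu_1-\mu_2=\mu_3+\mu_4>0$ and $\mu_1+\mu_2>0$. So two products are equal and at
least three are nonzero.
\end{proof}

\section{Two Equal Products}\label{sec:repeat}

\begin{lemma}\label{lem:repeat}
If $h$ is not flat and has two equal products, then $({\neq_4})$ or some
$[t,0,1,0,t^{-1}]$ with $t\neq0$ is derived from $h$.
\end{lemma}
\begin{proof}
Bring two pairs with equal products into one block. By~\eqref{eq:eig}, a block
of $W(\mate h)$ has two nonzero eigenvalues if the corresponding products of $h$
differ, one if they are equal and nonzero, and none if both vanish. So there
are at most three nonzero eigenvalues, and at least two because $h$ is not flat.

Put $\mu_j=1$ if $\lambda_j\neq0$ and $\mu_j=0$ otherwise. This is admissible. Let
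$g=(\mate h)_\mu$. Each block of $W(g)$ is $0$, or $I$, or of rank one, and
by~\eqref{eq:prod} both products in a block of rank one equal $\frac14$. There
are three possibilities.

If the blocks are $I$ and $0$, then $g$ is $({\neq_4})$ up to the order of its
variables.

If both blocks have rank one, then by~\eqref{eq:sym} all six inner entries of
$\sym g$ are $\frac12$. Its outer product is $64\cdot4^{-4}=\frac14$. So
$2\,\sym g=[t,0,1,0,t^{-1}]$ for some $t\neq0$.

Finally, let one block be $I$ and the other of rank one. The block $I$ contains
a pair $(0,0)$, so the outer pair of $\sym g$ is $(0,0)$. By~\eqref{eq:sym} the
inner pairs of $4\,\sym g$ are $(1,1)$, $(4,4)$, $(5,5)$. Composing two
permutations of this signature gives the transfer matrix
\[
\Big(I\oplus\begin{bmatrix}5&4\\4&5\end{bmatrix}\Big)
\Big(5I\oplus\begin{bmatrix}4&1\\1&4\end{bmatrix}\Big)
=5I\oplus\begin{bmatrix}24&21\\21&24\end{bmatrix},
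\]
with eigenvalues $\lambda=(5,5,45,3)$. The vector $\mu=(1,1,0,0)$ is admissible
for them, since $\mu^k$ is $0$ if $3$ divides $\lambda^k$ and is $1$ otherwise. It
yields the transfer matrix $I\oplus0$, which is that of $({\neq_4})$.
\end{proof}

\section{Using Parity and Disequality to Achieve Dichotomy}\label{sec:end}

\begin{lemma}\label{lem:parity}
Suppose that $[t,0,1,0,t^{-1}]$ is derived from $f$ and that $\Hol f$ is not
\#P-hard. Then $f$ is $\sP$-, $\sA$- or $\sL$-transformable.
\end{lemma}
\begin{proof}
Let $S=\sm{1&\sqrt t\\ \ii&-\ii\sqrt t}$ and transform by $T=S^{-1}$. Since
$S^{\sf T}S=2\sqrt t\,\sm{0&1\\1&0}$, the edge signature becomes a multiple of
$({=_2})$. We have
\[
[t,0,1,0,t^{-1}]=\tfrac t2\big((1,1/\sqrt t)^{\otimes4}
+(1,-1/\sqrt t)^{\otimes4}\big),
\]
and $S$ sends these two vectors to $(2,0)$ and $(0,2\ii)$. So this signature
becomes a multiple of $({=_4})$. Trees of $({=_4})$ give all larger equalities of
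even arity, and hence $\CSP^2(S^{\otimes4}f)\le_T\Hol f$. By
Theorem~\ref{thm:csp2}, $S^{\otimes4}f$ lies in $\sP$, $\sA$, $\sL$ or
$\alpha\sA$. The first three classes contain $({=_2})$. In the last case, a
further transformation by $\operatorname{diag}(1,\alpha)$ takes $S^{\otimes4}f$
into $\sA$ and $({=_2})$ to $[1,0,\ii]\in\sA$.
\end{proof}

\begin{lemma}\label{lem:diseq}
Let $f$ be normalized, with at least one nonzero product. Suppose that
$({\neq_4})$ is derived from $f$ and that $\Hol f$ is not \#P-hard. If $a=0$, then
$f\in\sP\cup\sA$. If $a=1$, then $f\in\sP$ or $f$ is $\sA$-transformable.
\end{lemma}
\begin{proof}
Consider a product of derived signatures, each applied to four literals (that
is, variables or their negations). The \emph{charge} of a variable is the number
of its positive occurrences minus the number of its negated ones. Call the
expression \emph{balanced} if all charges are $0$, or if $a=1$ and all charges
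are divisible by $4$.

Summing a balanced expression over all assignments reduces to $\Hol f$, for any
fixed finite set of derived signatures. Indeed, if $a=1$ we first make all
charges zero by inserting factors $f(u,u,u,u)$ or
$f(\bar u,\bar u,\bar u,\bar u)$, which are identically $1$. A variable with $k$
positive and $k$ negated occurrences is then a vertex with signature
$({\neq_{2k}})$. These signatures are available: $({\neq_2})$ is an edge, and
joining $({\neq_{2k}})$ to $({\neq_4})$ by one edge gives $({\neq_{2k+2}})$.

The following functions are given by balanced expressions.
\begin{enumerate}[label=(\roman*)]
\item For a derived $h$, the function
$h^*=h(x_1,x_2,x_3,x_4)\,h(\bar x_1,\bar x_2,\bar x_3,\bar x_4)$. It is obtained
from $h$ by replacing both entries of each pair by their product.
\item The binary function $f(u,\bar u,v,\bar v)$, with matrix $\sm{c&d\\w&z}$, and
its analogue for any two inner pairs.
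\item If $a=1$, the pointwise fourth power $f^4$.
\end{enumerate}
Any \#CSP instance built from them is balanced. By Theorem~\ref{thm:csp}, every
finite set of these functions is contained in $\sP$ or in $\sA$. In particular,
by (F1) the support of $h^*$ never has size six, and so
\begin{equation}\label{eq:star}
\text{no signature derived from $f$ has exactly one zero product.}
\end{equation}

\emph{Suppose $a=0$.} Some inner pair has two nonzero entries. No function
in~(ii) has support of size three, so every inner pair with product zero is
$(0,0)$. By~\eqref{eq:star} there is such a pair, and we may take it to be
$(b,y)$. Then $f=g(x_1,x_3)\,\chi_{x_1\ne x_2}\,\chi_{x_3\ne x_4}$ with $g$ as
in~(ii). Since $g\in\sP\cup\sA$, also $f\in\sP\cup\sA$.

\emph{Suppose $a=1$ and some inner entry is zero.} By~(iii) the support of $f$ is
affine. It contains $0000$ and $1111$, so it is closed under complement, and it
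has size two or four. We may therefore assume that the inner block is zero:
\[
f=g(x_1,x_3)\,\chi_{x_1=x_2}\,\chi_{x_3=x_4},\qquad g(u,v)=f(u,u,v,v).
\]
Every instance of $\CSP^2(g)$ is balanced, so $g$ lies in $\sP$, $\sA$, $\sL$ or
$\alpha\sA$ by Theorem~\ref{thm:csp2}. Since $g(0,0)\neq0$, membership in $\sL$
implies membership in $\sA$. So in the first three cases $f\in\sP\cup\sA$. In the
last, $f=\beta^{x_1+x_2+x_3+x_4}f_0$ with $\beta^2=\alpha$ and $f_0\in\sA$. Then
$f$ is $\sA$-transformable by $\operatorname{diag}(1,\beta)$, which only rescales
$({\neq_2})$.

\emph{Suppose $a=1$ and no inner entry is zero.} By (F2), $f^*\notin\sP$. So $f^*$
and the functions in~(ii) lie in $\sA$. Applying (F3) to~(ii), we see that all
ratios of inner entries are powers of $\ii$, and that $B$, $C$, $D$ agree up to
sign. Applying it to $f^*$ at $0000$, $0011$, $0101$, $0110$ gives $AB=\pm CD$, so
$A=\pm B$. The products of $\mate f$ are $4AB$, $(A+B)^2$, $4CD$, $(C+D)^2$, so
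by~\eqref{eq:star} we have $A=-B$ if and only if $C=-D$. Hence $A/B=C/D$, that is,
\begin{equation}\label{eq:ADBC}
AD=BC .
\end{equation}
Use Lemma~\ref{lem:normal} to change the outer pair so that $a=bc/d$, keeping $A$
fixed. On inputs of even weight we then have
\[
f=a\,(w/a)^{x_1}(c/a)^{x_2}(b/a)^{x_3}\,(B/D)^{x_1x_2}(C/D)^{x_1x_3}.
\]
This is clear when at most one of $x_1,x_2,x_3$ is $1$. At
$x_1x_2x_3=011,101,110,111$ the right side equals $d$, $z$, $y$ and
$BC/(aD)=A/a=x$, as it should. The numbers $w/a=wd/(bc)$, $c/a=d/b$ and $b/a=d/c$
are powers of $\ii$, while $B/D$ and $C/D$ are $\pm1$. So the transformed
signature is in $\sA$.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:normal} we may assume that $f$ is normalized. When $ax=0$ this
replaces $f$ by $f'$ and proves the stated equivalence.

Suppose that $\Hol f$ is not \#P-hard. If all four products vanish, we are in a
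listed case. The same holds if $f\in\sP$. Otherwise Lemmas~\ref{lem:flat},
\ref{lem:distinct} and~\ref{lem:repeat} show that $({\neq_4})$ or some
$[t,0,1,0,t^{-1}]$ is derived from $f$. In the first case apply
Lemma~\ref{lem:diseq}. In the second case $a\neq0$, since an outer pair $(0,0)$
passes to all derived signatures, and we apply Lemma~\ref{lem:parity}. Either
way $f$ is in a listed case.

It remains to recall why the listed cases are tractable. A Holant instance is a
\#CSP$^2$ instance whose variables are the half-edges, each occurring twice. So
Theorem~\ref{thm:csp2}, after a holographic transformation if necessary, covers
every case except the one where $a=x=0$ and each inner pair contains a zero. That
case is known from~\cite{CFX}, and here is an algorithm.

The support of $f$ lies in a set of three strings of weight two, no two of them
complementary. As 2-subsets of $\{1,2,3,4\}$ they form a star or a triangle.
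Complementing all bits, which preserves $({\neq_2})$, turns a triangle into a star.
So we may assume that $f$ vanishes unless $x_1=1$ and exactly one of
$x_2,x_3,x_4$ is $1$. If an edge joins two inputs $x_1$, the value is zero.
Otherwise the bits on each edge at an input $x_1$ are forced, and we delete these
edges. Orient each remaining edge toward its half that carries $1$. In a nonzero
term all in-degrees equal one. A connected component has exactly two such
orientations if it has exactly one cycle, and none otherwise. The weight of a
vertex is determined by its incoming half-edge, so the value is a product over
components of sums with at most two terms.
\end{proof}

\section{A Sample of Problems}

One family shows both endings of the proof. Fix an algebraic number $q$.

\medskip
\noindent\textbf{Input:} A 4-regular graph.

\noindent\textbf{Output:} The sum of $q^{\,\text{number of sources}}$ over all
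orientations with even in-degrees.
\medskip

This is $\Hol{[q,0,1,0,1]}$, and the products are $q,1,1,1$. For $q=1$ the
signature is the parity function, which the transformation in
Lemma~\ref{lem:parity} takes to a multiple of $({=_4})$. The problem is then
tractable. For $q\neq1$ the mate has exactly three nonzero eigenvalues, so the
proof of Lemma~\ref{lem:repeat} derives $({\neq_4})$. Now $q=0$
violates~\eqref{eq:star}, and every other $q\ne1$ violates~\eqref{eq:ADBC}. So the
problem is \#P-hard for all $q\neq1$. The case $q=0$ counts the Eulerian
orientations of a 4-regular graph, whose hardness is due to Huang and
Lu~\cite{HL}.

\begin{thebibliography}{99}

\bibitem{Baxter} R.~J. Baxter.
\emph{Exactly Solved Models in Statistical Mechanics}. Academic Press, 1982.

\bibitem{CF} J.-Y. Cai and Z.~Fu.
Complexity classification of the eight-vertex model.
\emph{Inform. and Comput.} 293:105064, 2023. arXiv:1702.07938.

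\bibitem{CFS} J.-Y. Cai, Z.~Fu and S.~Shao.
Beyond \#CSP: A dichotomy for counting weighted Eulerian orientations with ARS.
\emph{Inform. and Comput.} 275:104589, 2020. arXiv:1904.02362.

\bibitem{CFX} J.-Y. Cai, Z.~Fu and M.~Xia.
Complexity classification of the six-vertex model.
\emph{Inform. and Comput.} 259:130--141, 2018. arXiv:1702.02863.

\bibitem{CGW} J.-Y. Cai, H.~Guo and T.~Williams.
A complete dichotomy rises from the capture of vanishing signatures.
\emph{SIAM J. Comput.} 45(5):1671--1728, 2016.

\bibitem{CLX14} J.-Y. Cai, P.~Lu and M.~Xia.
The complexity of complex weighted Boolean \#CSP.
\emph{J. Comput. System Sci.} 80(1):217--236, 2014.

\bibitem{CLX18} J.-Y. Cai, P.~Lu and M.~Xia.
Dichotomy for real Holant$^c$ problems.
In \emph{Proc. SODA}, 2018. arXiv:1702.02693.

\bibitem{FCST} A.~Fan, J.-Y. Cai, S.~Shao and Z.~Tang.
New planar algorithms and a full complexity classification of the eight-vertex
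model. arXiv:2602.11292, 2026.

\bibitem{HL} S.~Huang and P.~Lu.
A dichotomy for real weighted Holant problems.
\emph{Comput. Complexity} 25(1):255--304, 2016.

\bibitem{HF} Y.~Huang and Z.~Fu.
The computational complexity of Holant problems on 4-regular graphs from the
stable subgroup sequence of $SL(2,\mathbb C)$. arXiv:2609.11175, 2026.

\bibitem{LW} J.~Lin and H.~Wang.
The complexity of Boolean Holant problems with nonnegative weights.
\emph{SIAM J. Comput.} 47(3):798--828, 2018.

\bibitem{LM} C.~Liu and B.~Meng.
A dichotomy for complex Boolean Holant with binary disequality.
arXiv:2609.00219, 2026.

\bibitem{LMW} C.~Liu, B.~Meng and J.~Wang.
A full complexity dichotomy for complex-valued Boolean Holant problems.
arXiv:2610.00081, 2026.

\bibitem{Valiant} L.~G. Valiant.
Holographic algorithms. \emph{SIAM J. Comput.} 37(5):1565--1594, 2008.

\bibitem{Zhou} Y.~Zhou.
A dichotomy for complex-valued Holant problems on every finite domain.
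arXiv:2612.25884, 2026.

\end{thebibliography}
\end{document}
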